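\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title{Universal dynamics of contact Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recurrence of the solution semigroup of
\[
\partial_t w(x,t)+H(x,\partial_x w(x,t),w(x,t))=0
\]
on a closed manifold. The Hamiltonian is of Tonelli type and need not be monotone in the unknown. We prove that a single horseshoe, or a single homoclinic solution lying below its limit, makes the semigroup universal: every flow on a compact metric space with at most one fixed point is then conjugate to a subsystem. Every such flow that is chain transitive occurs as an $\omega$-limit set. We also prove that the topological entropy on the set of entire solutions with a given bound is either zero or infinite. For $H=G(x,p)-\lambda u$ in dimension at least two, universality holds for all large $\lambda$ under an open and dense condition on the vector field $\partial_pG(\cdot,0)$. If $G$ is reversible and its potential has finitely many critical points, we find a threshold $\lambda_*$ below which every bounded solution converges and above which the semigroup is universal. For the pendulum, $\lambda_*=2$.

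\medskip
\noindent\textbf{Keywords.} Hamilton-Jacobi equations, universal flows, topological entropy, bifurcation
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $M$ be a closed connected Riemannian manifold of positive dimension, and let $H=H(x,p,u)$ be a $C^\infty$ function on $T^*M\times\R$. Our standing assumptions are:
\begin{itemize}
\item[\bf(H1)] $\frac{\partial^2H}{\partial p^2}$ is positive definite everywhere;
\item[\bf(H2)] $H(x,p,u)/|p|\to+\infty$ as $|p|\to\infty$, for every $(x,u)$;
\item[\bf(H3)] $\big|\frac{\partial H}{\partial u}\big|\leqslant\kappa$ for some constant $\kappa$.
\end{itemize}
For $\varphi\in C(M,\R)$, let $(x,t)\mapsto T_t\varphi(x)$ be the viscosity solution of
\begin{equation}\label{E}\tag{E}
\partial_tw(x,t)+H(x,\partial_xw(x,t),w(x,t))=0
\end{equation}
with initial value $\varphi$. The operators $T_t$, $t\geqslant0$, form a continuous semiflow on $C(M,\R)$ with the uniform norm \cite{WWY1}.

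A \emph{stationary solution} is a common fixed point of the $T_t$. An \emph{entire solution} is a function $w\in C(M\times\R,\R)$ with $T_tw(\cdot,s)=w(\cdot,s+t)$ for all $s\in\R$ and $t\geqslant0$. The $\omega$-limit set of a bounded solution is a union of bounded entire orbits, so these orbits carry all the recurrence of the dynamical system $(C(M,\R),\{T_t\}_{t\geqslant0})$.

\subsection{What is known and what we ask}

\begin{itemize}
\item If $\frac{\partial H}{\partial u}\geqslant0$, every bounded solution converges to a stationary solution \cite{Fa,SWY}.
\item If $\frac{\partial H}{\partial u}\leqslant-\delta<0$, then $T_t\varphi$ is bounded exactly when $\min(\varphi-u_+)=0$, where $u_+$ is the forward weak KAM solution \cite{WWY3}. Wang, Yan and Zhao \cite{WYZ} discovered that bounded solutions need not converge. On the circle, when the graph of $u_+$ carries a periodic characteristic, they found infinitely many time-periodic solutions and proved that bounded solutions are asymptotically periodic.
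\item Xu, Yan and Zhao \cite{XYZ} obtained time-periodic solutions on the circle without monotonicity. For $H=H(p,u)$ on a torus, Wang, Yan and Zhao \cite{WYZ2} determined the possible periods and constructed almost periodic solutions.
\end{itemize}
All the recurrence found in these works is periodic or almost periodic.

\medskip
{\it How complicated can the recurrence of $\{T_t\}_{t\geqslant0}$ be, and what decides its complexity?}
\medskip

We show that it can be arbitrary, already for one analytic equation on the circle, and we characterize the equations for which this happens. By a \emph{flow} we mean a continuous action $\{\phi_t\}_{t\in\R}$ of $\R$ on a nonempty compact metric space $X$. The dimension of $X$ may be infinite.

\begin{definition}\
\begin{itemize}
\item[(1)] A flow \emph{embeds} in \eqref{E} if there is a continuous injection $\iota:X\to C(M,\R)$ with $T_t\circ\iota=\iota\circ\phi_t$ for all $t\geqslant0$. Equation \eqref{E} is \emph{universal} if every flow with at most one fixed point embeds in it.
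\item[(2)] Equation \eqref{E} has a \emph{horseshoe} if there are $\tau>0$ and a continuous injection $\iota:\{0,1\}^{\Z}\to C(M,\R)$ with $T_\tau\circ\iota=\iota\circ\sigma$, where $\sigma$ is the shift.
\item[(3)] An entire solution $w$ is a \emph{pulse} if there is a stationary solution $v$ such that $w\leqslant v$, $w\not\equiv v$, and $w(\cdot,t)\to v$ uniformly as $t\to\pm\infty$.
\end{itemize}
\end{definition}

\subsection{Main results}

The first two theorems hold in every dimension and require no monotonicity, hyperbolicity or genericity.

\begin{theorem}\label{thA}
Assume (H1)-(H3). The following statements are equivalent.
\begin{itemize}
\item[(1)] Equation \eqref{E} has a horseshoe.
\item[(2)] There are a bounded entire solution $w$, a point $x_0\in M$ and $\tau>0$ such that
\[
w(x_0,0)<\liminf_{n\in\Z,\ |n|\to\infty}w(x_0,n\tau).
\]
\item[(3)] Equation \eqref{E} has a pulse.
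\item[(4)] Equation \eqref{E} is universal.
\end{itemize}
If they hold, every chain transitive flow with at most one fixed point is conjugate to the restriction of $T_t$ to the $\omega$-limit set of a bounded solution.
\end{theorem}

\begin{remark}\label{reA}
Some comments on Theorem \ref{thA}:
\begin{itemize}
\item[(i)] The equation does not depend on the flow to be embedded. A universal equation has, simultaneously, periodic solutions of every minimal period, invariant tori of every dimension, and a copy of every Anosov flow. By suspension, every homeomorphism of a compact metric space is a subsystem of $T_\tau$, for every $\tau>0$.
\item[(ii)] The $\omega$-limit set of a precompact orbit is always chain transitive, so this hypothesis cannot be removed from the last assertion.
\item[(iii)] A pulse $w$ gives two different stationary solutions, $v$ and $\inf_tw(\cdot,t)$. Hence an equation with only one stationary solution, such as the one in \cite[Theorem 1.1]{WYZ}, has no horseshoe.
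\end{itemize}
\end{remark}

For $R>0$, let $\mathcal W_R$ be the set of entire solutions with $|w|\leqslant R$, and put $\mathcal B_R=\{w(\cdot,0):w\in\mathcal W_R\}$. The set $\mathcal B_R$ is compact and invariant. Every compact set $K$ with $T_1K=K$ lies in some $\mathcal B_R$.

\begin{theorem}\label{thB}
Assume (H1)-(H3). For every $R>0$, the topological entropy of $T_1$ on $\mathcal B_R$ is either $0$ or $+\infty$. In the second case there are $x_0\in M$, numbers $\alpha<\beta$ and a set $J\subset\Z$ of positive upper density such that, for every $(c_j)\in[\alpha,\beta]^J$, some $w\in\mathcal W_R$ satisfies
\[
w(x_0,j)=c_j,\quad\forall j\in J.
\]
\end{theorem}

The other two theorems show that universality occurs for the most basic models. Let $G(x,p)$ be a $C^\infty$ Hamiltonian satisfying (H1) and (H2), let $\ell(x,\dot x)$ be its Lagrangian, and consider
\begin{equation}\label{El}\tag{E$_\lambda$}
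\partial_tw(x,t)+G(x,\partial_xw(x,t))=\lambda w(x,t),\qquad\lambda>0.
\end{equation}
Here $T_t(\varphi+c)=T_t\varphi+ce^{\lambda t}$, and for each $\varphi$ exactly one constant $c$ makes this solution bounded. Thus the bounded solutions describe the spatial gradients of all solutions.

\begin{theorem}\label{thC}
Suppose that the vector field $V(x)=\frac{\partial G}{\partial p}(x,0)$ has a hyperbolic zero, or a hyperbolic periodic orbit which is not all of $M$. Then \eqref{El} is universal for all sufficiently large $\lambda$.
\end{theorem}

\begin{remark}
Adding $\langle p,Y(x)\rangle$ to $G$ replaces $V$ by $V+Y$. If $\dim M\geqslant2$, then by Pugh's density theorem \cite{Pu} the hypothesis of Theorem \ref{thC} holds for a $C^1$-open and dense set of smooth vector fields $Y$, whatever $G$ is.
\end{remark}

For reversible Hamiltonians we locate the transition exactly. The equation passes directly from convergence to universality.

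\begin{theorem}\label{thD}
Suppose that $\frac{\partial G}{\partial p}(x,0)=0$ for all $x$, and that $U(x):=G(x,0)$ has finitely many critical points. Let $\mathcal E_\lambda$ be the set of $x\in M$ such that
\[
\int_0^{+\infty}e^{-\lambda s}\big(\ell(\gamma(s),\dot\gamma(s))+U(x)\big)\,ds\geqslant0
\]
for all locally Lipschitz curves $\gamma$ with $\gamma(0)=x$, and put
\[
\lambda_*=\inf\{\lambda>0:\ \mathcal E_\lambda\text{ contains a point which is not a local maximum of }U\}.
\]
Then $0<\lambda_*<+\infty$, and the following holds.
\begin{itemize}
\item[(1)] For $0<\lambda<\lambda_*$, equation \eqref{El} has finitely many stationary solutions, and every bounded solution converges uniformly to one of them.
\item[(2)] For $\lambda>\lambda_*$, equation \eqref{El} is universal.
\item[(3)] For $G=\frac12|p|^2-\sum_{i=1}^n\cos x_i$ on $\R^n/2\pi\Z^n$, $n\geqslant1$, one has $\lambda_*=2$.
\end{itemize}
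\end{theorem}

\begin{remark}
In particular, the single equation
\[
\partial_tw+\tfrac12(\partial_xw)^2-\cos x=3w,\qquad x\in\R/2\pi\Z,
\]
contains every flow without fixed points. With any positive viscosity added, the same equation obeys the Poincar\'e-Bendixson theorem of Fiedler and Mallet-Paret \cite{FMP}. Theorem \ref{thD} makes no assertion at $\lambda=\lambda_*$.
\end{remark}

\subsection{Historical remarks}

The variational theory of \eqref{E} was developed in \cite{WWY,WWY1} and, in Herglotz' form, in \cite{CCJWY}. Much of the recent work on the non-monotone case concerns the stability of stationary solutions; see \cite{JYZ,NY} and the references there. Cheng, Hong and Zhu \cite{CHZ} estimated the entropy of $T_t$ on the noncompact space $C(M,\R)$. Theorem \ref{thB} concerns compact invariant sets, where escape to infinity plays no role. For semilinear transport equations, Lasota \cite{La} showed that a repelling characteristic can produce chaos by magnifying the fine structure of the initial datum. A related mechanism lies behind Theorem \ref{thD}(2).

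Several ideas in our proofs have earlier sources. Minima of time translates, and subsolutions which travel with a characteristic, are used in \cite{WYZ}. Lemma \ref{busemann} is a space-time version of the Busemann functions of weak KAM theory \cite{Con}. Lemma \ref{twothree} adapts the classical fact that recurrence passes to the powers of a map \cite{Go}. Lemma \ref{closed} is an analogue, for closed subsets of the line, of the Bebutov-Kakutani theorem, and it shares the Baire category scheme of \cite{Ka,GJT}. Theorem \ref{thB} uses the description of entropy by independence \cite{GW,HY,KL}; a zero-infinity law is known for the systems induced on probability measures \cite{BS,GW}. Weighted functionals like the one in Theorem \ref{thD} also determine the speeds of reaction-diffusion fronts \cite{LMN}.

All proofs are in Section 2. The known results on which they rely are collected in the Appendix.

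\section{Universality, entropy and bifurcation}

We use the following terms; see the Appendix for details. Let $L$ be the Lagrangian of $H$ and $h_{y,c}(x,t)$ its implicit action function. A \emph{path} is a locally Lipschitz curve $(\gamma,z)$ in $M\times\R$ with $\dot z=L(\gamma,\dot\gamma,z)$ almost everywhere. A \emph{subsolution} on $M\times I$ is a continuous function $\psi$ with
\[
\psi(x,t)\leqslant h_{y,\psi(y,s)}(x,t-s),\quad\forall x,y\in M,\ \forall s<t\text{ in }I.
\]
It \emph{calibrates} a path if $\psi(\gamma(t),t)=z(t)$ throughout. A calibrated path, together with $p=\frac{\partial L}{\partial\dot x}(\gamma,\dot\gamma,z)$, is an orbit of the contact Hamiltonian system \eqref{ode}.

\subsection{Proof of Theorem \ref{thA}}

Lemmas \ref{busemann}--\ref{twothree} produce a pulse. Lemmas \ref{sharp} and \ref{code} use a pulse to encode closed subsets of $\R$ as solutions. Lemma \ref{closed} encodes an arbitrary flow by closed subsets of $\R$.

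\begin{lemma}\label{busemann}
Let $(\gamma,z)$ be a path on $(-\infty,0]$, calibrated by a bounded subsolution on $M\times\R$. Then
\[
a(x,t):=\lim_{s\to-\infty}h_{\gamma(s),z(s)}(x,t-s)
\]
is an entire solution which calibrates $(\gamma,z)$. It is bounded below on $M\times\R$ and bounded on $M\times(-\infty,0]$. If $I=\R$ or $I=(-\infty,0]$, every subsolution $\psi$ on $M\times I$ which calibrates $(\gamma,z)$ satisfies $\psi\leqslant a$ on $M\times I$.
\end{lemma}

We call $a$ the \emph{Busemann solution} of the path.

\begin{proof}
Put $a_s(x,t)=h_{\gamma(s),z(s)}(x,t-s)$, which is a solution for $t>s$. A calibrated path is minimizing, so $a_s(\gamma(t),t)=z(t)$ for $s<t\leqslant0$. The Markov property then gives $a_{s'}(\cdot,t)\leqslant a_s(\cdot,t)$ for $s'<s<t$, $s\leqslant0$. Every calibrating subsolution lies below $a_s$ for $t>s$. Hence the limit exists, is bounded below, and dominates all such subsolutions. It is an entire solution by Proposition \ref{entire}(2). For $t\leqslant0$ we have $a(x,t)\leqslant h_{\gamma(t-1),z(t-1)}(x,1)$, and the right side is bounded.
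\end{proof}

\begin{lemma}\label{dip}
Let $a$ be an entire solution which is bounded below on $M\times\R$ and bounded on $M\times(-\infty,0]$. If
\[
a(x_0,t_0)<\liminf_{|t|\to\infty}a(x_0,t)
\]
for some $(x_0,t_0)$, then \eqref{E} has a pulse.
\end{lemma}

\begin{proof}
The functions $b_r(x,t)=\inf_{|s|\geqslant r}a(x,t+s)$ are uniformly bounded entire solutions. As $r\to\infty$ they increase to $v(x):=\liminf_{|s|\to\infty}a(x,s)$. By Proposition \ref{entire}(1), the convergence is locally uniform and $v$ is a stationary solution. The entire solution $w=\min\{a,v\}$ satisfies
\[
b_{|t|}(\cdot,0)\leqslant w(\cdot,t)\leqslant v,\qquad w(x_0,t_0)<v(x_0).
\]
So it is a pulse.
\end{proof}

\begin{lemma}\label{twothree}
In Theorem \ref{thA}, (2) implies (3).
\end{lemma}

\begin{proof}
Let $w,x_0,\tau$ be as in (2), and suppose that there is no pulse. Take a $w$-calibrated path $(\gamma,z)$ on $(-\infty,0]$ with $\gamma(0)=x_0$, and let $a$ be its Busemann solution. Then $a\geqslant w$ and $a(x_0,0)=w(x_0,0)$.

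For each integer $k\geqslant1$ choose $\epsilon_k>0$ such that
\[
h_{\gamma(-k),z(-k)+\epsilon_k}(x_0,t+k)\leqslant h_{\gamma(-k),z(-k)}(x_0,t+k)+\tfrac1k,\quad |t|\leqslant k-1.
\]
By Lemma \ref{dip}, $\liminf_{|t|\to\infty}a(\gamma(-k),t)\leqslant z(-k)$. So there is $t_k$ with $|t_k|\geqslant k$ and $a(\gamma(-k),t_k-k)\leqslant z(-k)+\epsilon_k$. Since $a$ is a solution,
\[
a(x_0,t+t_k)\leqslant h_{\gamma(-k),z(-k)}(x_0,t+k)+\tfrac1k,\quad|t|\leqslant k-1.
\]
Therefore
\begin{equation}\label{rec}
\limsup_{k\to\infty}a(x_0,t+t_k)\leqslant a(x_0,t),\quad\forall t\in\R.
\end{equation}

Passing to a subsequence, assume that $t_k\to\theta$ in $\R/\tau\Z$. Given $\epsilon>0$, take $m\geqslant1$ such that $m\theta$ is within $\epsilon$ of $0$. By \eqref{rec} we can choose $k_1,\dots,k_m$ successively, with each $t_{k_j}$ within $\epsilon/m$ of $\theta$ in $\R/\tau\Z$, so that the sums $s_0=0$, $s_j=t_{k_1}+\dots+t_{k_j}$ satisfy
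\[
a(x_0,s_j)\leqslant a(x_0,s_{j-1})+\epsilon/m,\qquad|s_m|\geqslant1/\epsilon.
\]
There is $n\in\Z$ with $|s_m-n\tau|\leqslant2\epsilon$, and
\[
w(x_0,n\tau)\leqslant a(x_0,s_m)+2\epsilon\Lip(w)\leqslant w(x_0,0)+\epsilon+2\epsilon\Lip(w).
\]
As $\epsilon\to0$ we have $|n|\to\infty$, which contradicts (2).
\end{proof}

The next lemma plays the role that transversality has in the usual homoclinic theorem.

\begin{lemma}\label{sharp}
If \eqref{E} has a pulse with limit $v$, then there are a pulse $w_*$ with limit $v$, a point $x_0$ and a number $m<v(x_0)$ such that
\[
w_*(x_0,0)=m,\qquad w_*(x_0,t)>m\quad\text{for all }t\neq0.
\]
\end{lemma}

\begin{proof}
Let $w$ be the given pulse. The function $u=\inf_tw(\cdot,t)$ is a stationary solution, and $u(x_1)<v(x_1)$ for some $x_1$. The infimum at $x_1$ is attained, and after a time translation $w(x_1,1)=u(x_1)$. Take a $w$-calibrated path $(\gamma,z)$ on $(-\infty,1]$ with $\gamma(1)=x_1$. By Proposition \ref{entire}(3), it is also calibrated by $u$.

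Put $x_0=\gamma(0)$ and $m=z(0)=u(x_0)$. Then $m<v(x_0)$, because $v(x_0)\leqslant z(0)$ would give $v(x_1)\leqslant z(1)=u(x_1)$ by \eqref{comp}. Let $a$ be the Busemann solution of $(\gamma,z)|_{(-\infty,0]}$, and let $w_*=\min\{a,v\}$. We have
\[
u\leqslant w\leqslant w_*\leqslant v,\qquad w_*(x_0,0)=m.
\]
Thus $w_*$ is a pulse and $w_*(x_0,\cdot)\geqslant m$.

Suppose that $w_*(x_0,\tau)=m$, and put $w_*^\tau=w_*(\cdot,\cdot+\tau)$. Take a $w_*^\tau$-calibrated path $(\gamma',z')$ on $(-\infty,0]$ ending at $x_0$. It is calibrated by $u$, since $u\leqslant w_*^\tau$ with equality at $(x_0,0)$. Its concatenation with $(\gamma,z)|_{[0,1]}$ is then calibrated by $u$, and so gives an orbit of \eqref{ode}. On $[0,1]$ this orbit agrees with that of $(\gamma,z)$. By uniqueness for \eqref{ode}, $(\gamma',z')=(\gamma,z)$ on $(-\infty,0]$.

Lemma \ref{busemann} now gives $w_*^\tau\leqslant a$. Since also $w_*^\tau\leqslant v$, we get $w_*^\tau\leqslant w_*$. By iteration,
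\[
w_*(x_0,n\tau)\leqslant m<v(x_0),\quad\forall n\geqslant1.
\]
As $w_*$ is a pulse, this forces $\tau=0$.
\end{proof}

Let $\mathcal C$ be the space of nonempty closed subsets of $\R$, with the topology of locally uniform convergence of the functions $\dist(\cdot,Z)$.

\begin{lemma}\label{code}
With the notation of Lemma \ref{sharp}, define
\[
\Pi(Z)=\inf_{s\in Z}w_*(\cdot,-s),\quad Z\in\mathcal C.
\]
\begin{itemize}
\item[(1)] The solution $T_t\Pi(Z)$ is bounded, and $T_t\Pi(Z)=\Pi(Z-t)$ for $t\geqslant0$.
\item[(2)] For each $\epsilon>0$ there is $N$ such that, if $|\dist(\cdot,Z)-\dist(\cdot,Z')|\leqslant\epsilon$ on $[-N,N]$, then $\|\Pi(Z)-\Pi(Z')\|_\infty\leqslant(1+\Lip(w_*))\epsilon$.
\item[(3)] $Z\cap[0,+\infty)=\{t\geqslant0:T_t\Pi(Z)(x_0)=m\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\inf_{s\in Z}w_*(x,t-s)$ is a bounded entire solution, and its value at time $t$ is $\Pi(Z-t)$. This proves (1).

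For (2), take $N$ with $w_*(\cdot,t)\geqslant v-\epsilon$ for $|t|\geqslant N$, and let $s\in Z$. If $|s|\geqslant N$, then $\Pi(Z')\leqslant v\leqslant w_*(\cdot,-s)+\epsilon$. Otherwise $Z'$ has a point within $\epsilon$ of $s$, so $\Pi(Z')\leqslant w_*(\cdot,-s)+\epsilon\Lip(w_*)$. Take the infimum over $s$, and then exchange $Z$ and $Z'$.

Item (3) holds because $w_*(x_0,0)=m$, while the infimum of $w_*(x_0,\cdot)$ over any closed set not containing $0$ is larger than $m$.
\end{proof}

By (3), $\Pi(Z)$ determines the future part of $Z$. We therefore need a coding of flows for which the future part alone separates points.

\begin{lemma}\label{closed}
Let $(X,\phi)$ be a flow with at most one fixed point. There is a continuous map $Z:X\to\mathcal C$ such that $Z(\phi_t\xi)=Z(\xi)-t$ for all $\xi$ and $t$, and such that $\xi\mapsto Z(\xi)\cap[0,+\infty)$ is injective.
\end{lemma}

\begin{proof}
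\noindent{\bf Step 1: the space of codings.} For a continuous $g:X\to[0,+\infty)$ put $Z_g(\xi)=\{t:g(\phi_t\xi)=0\}$. Let $\mathcal D$ be the set of all such $g$ with
\begin{equation}\label{D}
g(\phi_t\xi)=\dist(t,Z_g(\xi)),\quad\forall\xi\in X,\ t\in\R.
\end{equation}
Equivalently, $g$ is $1$-Lipschitz along orbits and, for each $\xi$, vanishes at one of the two points $\phi_{\pm g(\xi)}\xi$. Hence $\mathcal D$ is closed in $C(X,\R)$. It contains $0$, so it is a nonempty complete metric space. For $g\in\mathcal D$ the map $Z_g:X\to\mathcal C$ is continuous and equivariant.

Call $f\in C(X,\R)$ \emph{regular} if $\dot f=\frac{d}{dt}\big|_{t=0}f\circ\phi_t$ exists and is continuous. If $\phi_s\xi\neq\xi$ for some $s>0$, then $f(\zeta)=\int_0^sd(\phi_r\zeta,\xi)\,dr$ is regular and $\dot f(\xi)=d(\phi_s\xi,\xi)>0$.

Fix a countable family of nonempty closed sets containing a neighborhood base at each point of $X$. A \emph{test} consists of two sets $A,B$ from this family and a rational $\delta\in(0,1]$ such that
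\[
A^*=\bigcup_{|t|\leqslant\delta}\phi_tA\qquad\text{and}\qquad B^*=\bigcup_{|t|\leqslant\delta}\phi_tB
\]
are disjoint, and $\dot f>0$ on $A^*$ for some regular $f$. To each test we associate
\begin{align*}
\mathcal U&=\{g\in\mathcal D:\ g<\delta\text{ on }A\},\\
\mathcal V&=\Big\{g\in\mathcal D:\ \max_{|t|\leqslant\delta}|g(\phi_t\xi)-g(\phi_t\eta)|>0\text{ for all }(\xi,\eta)\in A\times B\Big\}.
\end{align*}
By compactness of $A\times B$, the set $\mathcal V$ is open in $\mathcal D$.

\medskip
\noindent{\bf Step 2: $\mathcal U\subset\overline{\mathcal V}$.} Let $g\in\mathcal U$ and $0<\epsilon<\delta-\max_Ag$. We first thicken the sets $Z_g$ by $\epsilon$, and then cut many short gaps in them near $A^*$.

The compact set $K=A^*\cap\{g\leqslant\epsilon/2\}$ lies in the open set
\[
\Omega=\big(\{g<\epsilon\}\cap\{\dot f>0\}\big)\setminus B^*.
\]
Averaging a cutoff function along the flow for a short time, we obtain a regular $\rho:X\to[0,\frac14]$ with $\rho=\frac14$ on $K$ and $\supp\rho\subset\Omega$. There are $c,r>0$ such that $\phi_t\xi\in\Omega$ and $\dot f(\phi_t\xi)\geqslant c$ whenever $\xi\in\supp\rho$ and $|t|\leqslant r$. Choose $N$ with
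\[
Nc>\max\{\|\dot\rho\|_\infty,\ 1/r,\ 4/\epsilon\},
\]
and define
\[
\Theta=\dist(Nf,\Z)-\rho,\qquad\Sigma=\{g\leqslant\epsilon\}\cap\{\Theta\geqslant0\},\qquad g'(\xi)=\inf\{|t|:\phi_t\xi\in\Sigma\}.
\]

A point of $\{g\leqslant\epsilon\}\setminus\Sigma$ belongs to $\supp\rho$. Within time $1/(Nc)$ its orbit reaches a point of $\Omega$ where $Nf\in\frac12+\Z$, and that point is in $\Sigma$. Hence $g'\leqslant g+\epsilon$. Since $\Sigma\subset\{g\leqslant\epsilon\}$, we also have $g'\geqslant g-\epsilon$.

The function $g'$ is lower semicontinuous because $\Sigma$ is closed. To prove upper semicontinuity, it suffices to show that for each $\xi\in\Sigma$ there are times $t$ arbitrarily close to $0$ with $\phi_t\xi\in\operatorname{int}\Sigma$. There are two cases.
\begin{itemize}
\item If $\xi\notin\supp\rho$, then $\Sigma$ coincides with $\{g\leqslant\epsilon\}$ near $\xi$. By \eqref{D}, either $g(\xi)<\epsilon$, or $g$ strictly decreases along the orbit in one time direction.
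\item If $\xi\in\supp\rho$, then $g(\xi)<\epsilon$, and we need only consider $\Theta(\xi)=0$. Then $\dist(Nf(\xi),\Z)\leqslant\frac14$. In one time direction $\dist(Nf,\Z)$ initially increases at a rate at least $Nc>\|\dot\rho\|_\infty$, so $\Theta$ becomes positive.
\end{itemize}
Thus $g'$ is continuous. Its zero set is $\Sigma$, so $g'\in\mathcal D$.

Now let $(\xi,\eta)\in A\times B$. There is $t_0\in Z_g(\xi)$ with $|t_0|<\delta-\epsilon$. For $|t-t_0|\leqslant\epsilon/2$ we have $\phi_t\xi\in K$, and on this interval $Nf(\phi_t\xi)$ increases by more than $4$. It passes through two consecutive integers and the half-integer between them. Hence there are $t_1<t_2<t_3$ in $[-\delta,\delta]$ with
\[
t_3-t_1\leqslant\epsilon,\qquad t_2\in Z_{g'}(\xi),\qquad t_1,t_3\notin Z_{g'}(\xi).
\]
On the other hand, $\rho=0$ on $B^*$. So on $[-\delta,\delta]$ the set $Z_{g'}(\eta)$ coincides with $Z_g(\eta)+[-\epsilon,\epsilon]$, which is a union of intervals of length $2\epsilon$. If it contains $t_2$, it contains $t_1$ or $t_3$. Thus $Z_{g'}(\xi)$ and $Z_{g'}(\eta)$ differ on $[-\delta,\delta]$, and $g'\in\mathcal V$. Since $\|g'-g\|_\infty\leqslant\epsilon$, Step 2 is proved.

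\medskip
\noindent{\bf Step 3: conclusion.} Each set $\mathcal U\setminus\mathcal V$ lies in the boundary of the open set $\mathcal V$, so it is nowhere dense. By Baire's theorem, some $g\in\mathcal D$ belongs to none of these sets. Put $Z=Z_g$.

Suppose that $\xi\neq\eta$ and that $Z(\xi)$, $Z(\eta)$ agree on $[0,+\infty)$. By \eqref{D}, $g(\phi_t\xi)=g(\phi_t\eta)$ for all $t\geqslant\|g\|_\infty$. We may assume that $\xi$ is not a fixed point. Since $g$ is bounded, there is $t_0\in Z(\xi)$ with $t_0\geqslant\|g\|_\infty+1$. Choosing first $\delta$ and then $A,B$ small enough, we find a test with $\phi_{t_0}\xi\in A$, $\phi_{t_0}\eta\in B$ and $g<\delta$ on $A$. For this test $g\in\mathcal U\setminus\mathcal V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(1)$\Rightarrow$(2). Let $\varphi_0,\varphi_1$ be the images under $\iota$ of the two constant sequences. After exchanging the symbols if necessary, $\varphi_1(x_0)<\varphi_0(x_0)$ for some $x_0$. Let $\zeta$ be the sequence equal to $1$ on $[-N,N]$ and to $0$ elsewhere. For large $N$ we have $\iota(\zeta)(x_0)<\varphi_0(x_0)$. The formula $w(\cdot,n\tau+t)=T_t\iota(\sigma^n\zeta)$, $0\leqslant t\leqslant\tau$, defines a bounded entire solution, and $w(\cdot,n\tau)\to\varphi_0$ as $|n|\to\infty$.

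(2)$\Rightarrow$(3) is Lemma \ref{twothree}.

(3)$\Rightarrow$(4). By Lemmas \ref{code} and \ref{closed}, the map $\iota=\Pi\circ Z$ is continuous, equivariant and injective.

(4)$\Rightarrow$(1). Embed the suspension flow of the shift.

It remains to prove the last assertion. Let $X$ be chain transitive, and let $Z$ and $\iota$ be as above. Joining finer and finer chains, we find points $\xi_k\in X$, $k\geqslant0$, and positive times $\tau_k\to+\infty$ such that $d(\phi_{\tau_k}\xi_k,\xi_{k+1})\to0$ and every tail of $(\xi_k)$ is dense. Put $s_k=\sum_{j<k}\tau_j$ and
\[
Y_k=Z(\xi_k)+s_k,\qquad Y=\bigcup_{k\geqslant0}\big(Y_k\cap[s_k-1,s_{k+1}+1]\big)\in\mathcal C.
\]
The gaps of the sets $Y_k$ are uniformly bounded. Moreover $Y_k-s_{k+1}=Z(\phi_{\tau_k}\xi_k)$ and $Y_{k+1}-s_{k+1}=Z(\xi_{k+1})$. So the distance functions of $Y_k$ and $Y_{k+1}$ differ by $o(1)$ within any fixed distance of $s_{k+1}$.

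Fix $N$. It follows that, in $[s_k-N,s_{k+1}+N]$, every point of $Y$ is within $o(1)$ of $Y_k$. Conversely, a point of $Y_k$ in this interval either belongs to $Y$, or is within $o(1)$ of a point of $Y_{k\pm1}\cap Y$. Since $N$ is arbitrary, Lemma \ref{code}(2) gives
\[
\sup_{0\leqslant t\leqslant\tau_k}\|T_{s_k+t}\Pi(Y)-\iota(\phi_t\xi_k)\|_\infty\to0\quad\text{as }k\to\infty.
\]
Hence the $\omega$-limit set of $\Pi(Y)$ is $\iota(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}

\begin{lemma}\label{between}
Let $w^-\leqslant w^+$ belong to $\mathcal W_R$, and let $w^-(x_0,t_0)\leqslant c\leqslant w^+(x_0,t_0)$. Then some $w\in\mathcal W_R$ satisfies $w^-\leqslant w\leqslant w^+$ and $w(x_0,t_0)=c$.
\end{lemma}

\begin{proof}
For $n>|t_0|$ and $\theta\in[0,1]$, consider the solution which starts at time $-n$ from $(1-\theta)w^-(\cdot,-n)+\theta w^+(\cdot,-n)$. It stays between $w^-$ and $w^+$, and it depends continuously on $\theta$. For some $\theta$ its value at $(x_0,t_0)$ is $c$. Let $n\to\infty$ and use Proposition \ref{entire}(1).
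\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Suppose that the entropy is positive. The time shift $w\mapsto w(\cdot,\cdot+1)$ is a homeomorphism of the compact metrizable space $\mathcal W_R$. It has $(\mathcal B_R,T_1)$ as a factor, so its entropy is positive too. Proposition \ref{KL} gives two distinct elements of $\mathcal W_R$, which differ at some point $(x_0,t_0)$. Choose $\alpha<\beta$ strictly between their values there, and apply the proposition to the neighborhoods $\{w(x_0,t_0)<\alpha\}$ and $\{w(x_0,t_0)>\beta\}$.

By compactness and a time translation by $t_0$, we obtain a set $J$ of positive upper density and solutions $\bar w,w_j\in\mathcal W_R$, $j\in J$, such that
\[
\bar w(x_0,i)\geqslant\beta\ \ (i\in J),\qquad w_j(x_0,j)\leqslant\alpha,\qquad w_j(x_0,i)\geqslant\beta\ \ (i\in J\setminus\{j\}).
\]
Let $(c_j)\in[\alpha,\beta]^J$. Lemma \ref{between}, applied to $\min\{w_j,\bar w\}\leqslant\bar w$, gives $\tilde w_j\in\mathcal W_R$ with
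\[
\tilde w_j(x_0,j)=c_j,\qquad\tilde w_j(x_0,i)\geqslant\beta\ \ (i\in J\setminus\{j\}).
\]
Then $w=\inf_{j\in J}\tilde w_j$ belongs to $\mathcal W_R$, and $w(x_0,j)=c_j$ for all $j\in J$.

Finally, let each $c_j$ range over $N\geqslant2$ equally spaced values from $\alpha$ to $\beta$. The functions $w(\cdot,-n)$ provide a $(2n+1,\frac{\beta-\alpha}{N})$-separated subset of $\mathcal B_R$ with $N^{\#(J\cap[-n,n])}$ elements. So the entropy is at least $\log N$ times the upper density of $J$. Since $N$ is arbitrary, it is infinite.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}

From now on $H=G-\lambda u$, so that $L=\ell+\lambda u$. If $(\gamma,z)$ is a path, so is $(\gamma,z+ce^{\lambda t})$ for every $c\in\R$. The forward weak KAM solution is
\begin{equation}\label{ul}
u_\lambda(x)=-\inf_{\gamma(0)=x}\int_0^{+\infty}e^{-\lambda s}\ell(\gamma(s),\dot\gamma(s))\,ds.
\end{equation}
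Its properties are listed in Proposition \ref{disc}. Both remaining theorems rest on the following criterion.

\begin{lemma}\label{crit}
Let $(\gamma,z)$ be a $u_\lambda$-calibrated path on $(-\infty,0]$. Suppose that it is also calibrated by a subsolution $\Psi$ on $M\times(-\infty,0]$ with
\[
\liminf_{t\to-\infty}\Psi(\gamma(0),t)>z(0).
\]
Then \eqref{El} is universal.
\end{lemma}

\begin{proof}
The Busemann solution $a$ of the path satisfies $a\geqslant u_\lambda$ everywhere, $a\geqslant\Psi$ for $t\leqslant0$, and $a(\gamma(0),0)=z(0)$. For small $c>0$, the entire solution $a+ce^{\lambda t}$ satisfies the hypotheses of Lemma \ref{dip} at $(\gamma(0),0)$. Now apply Theorem \ref{thA}.
\end{proof}

Embed $M$ in a Euclidean space. In the rest of this subsection we use the induced metric, and $|x-y|$ is the Euclidean distance.

\begin{lemma}\label{large}
For all large $\lambda$, the vector field $V_\lambda(x)=\frac{\partial G}{\partial p}(x,Du_\lambda(x))$ is everywhere defined and Lipschitz, and $V_\lambda\to V$ uniformly as $\lambda\to+\infty$. For each integral curve $\gamma:\R\to M$ of $V_\lambda$, the pair $(\gamma,u_\lambda\circ\gamma)$ is a path, and it is calibrated by a subsolution $\Psi$ on $M\times\R$ with
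\begin{equation}\label{quad}
\Psi(x,t)\geqslant u_\lambda(x)+|x-\gamma(t)|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\gamma,p,z)$ be the orbit of a $u_\lambda$-calibrated path on $[0,+\infty)$. The constants $C$ below are independent of $\lambda\geqslant1$ and of the path. By \eqref{ul}, $|\lambda u_\lambda|\leqslant C$. Since $G(\gamma,p)=\lambda z$, we have $|p|\leqslant C$. The equation $\dot p=\lambda p-\partial_xG$ then gives
\[
\frac{d}{dt}|p|^2\geqslant2\lambda|p|^2-C|p|.
\]
As $p$ stays bounded for all positive times, it follows that $|p|\leqslant C/\lambda$.

Let $P(t)$ be the tangent vector dual to $p(t)$, viewed in the ambient space. Then $\lambda|P|+|\dot P|+|\dot\gamma|+|\dot z|\leqslant C$. For $k=1,2$ define
\[
\psi_k(x,t)=z(t)+\langle P(t),x-\gamma(t)\rangle+k|x-\gamma(t)|^2,\qquad r_k=\partial_t\psi_k+G(x,\partial_x\psi_k)-\lambda\psi_k.
\]
Differentiate the identities $\psi_k(\gamma(t),t)=z(t)$ and $\partial_x\psi_k(\gamma(t),t)=p(t)$ in $t$, and use \eqref{ode}. This shows that $r_k$ and $\partial_xr_k$ vanish at $x=\gamma(t)$. By the bounds above, the function $r_k(\cdot,t)+\lambda k|\cdot-\gamma(t)|^2$ has $C^2(M)$-norm at most $C$. Hence
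\[
r_k(x,t)\leqslant(C-\lambda k)|x-\gamma(t)|^2,
\]
and $\psi_1,\psi_2$ are bounded subsolutions when $\lambda\geqslant C$.

Proposition \ref{disc}(2) gives $\psi_1\geqslant u_\lambda$, with equality along $\gamma$. A calibrated path starts at every point, so $u_\lambda$ is touched from above everywhere by functions of bounded $C^2$-norm. Thus $u_\lambda$ is semiconcave. It is also semiconvex, so it is $C^{1,1}$, and $p=Du_\lambda(\gamma)$.

Consequently $V_\lambda$ is Lipschitz and $|V_\lambda-V|\leqslant C/\lambda$. The calibrated curves are integral curves of $V_\lambda$, and by uniqueness all integral curves are calibrated. For a complete integral curve the argument above applies on every half-line $[t_0,+\infty)$, and $\Psi=\psi_2=\psi_1+|x-\gamma(t)|^2$ satisfies \eqref{quad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
By Lemmas \ref{crit} and \ref{large}, it suffices to find a point which does not belong to its own $\alpha$-limit set under the flow of $V_\lambda$.

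Let $N\neq M$ be a compact isolating neighborhood of the hyperbolic orbit of $V$. For large $\lambda$ it is isolating for all the fields $(1-s)V+sV_\lambda$, $0\leqslant s\leqslant1$. A hyperbolic zero or periodic orbit has nontrivial Conley index, and the index is invariant under such a continuation \cite{Co}. So the maximal $V_\lambda$-invariant subset $\Lambda$ of $N$ is a nonempty compact subset of $\operatorname{int}N$.

Suppose that every point belongs to its own $\alpha$-limit set. Then every point whose backward orbit stays in $N$ belongs to $\Lambda$. We claim that some open neighborhood $O$ of $\Lambda$ has its forward orbit in $N$. Otherwise there are points tending to $\Lambda$ whose forward orbits reach $\partial N$. The first hitting times tend to infinity. A limit of the hitting points lies on $\partial N$ and has its backward orbit in $N$, which is impossible.

Each $y\in O$ returns to $O$ at arbitrarily large negative times. Its backward orbit therefore stays in $N$, and $y\in\Lambda$. Thus $\Lambda$ is both open and closed, contrary to the connectedness of $M$.
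\end{proof}

\begin{remark}
Infinite entropy does not imply universality, so Theorems \ref{thA} and \ref{thB} describe different alternatives. Let $V$ generate a minimal flow with positive entropy, for instance the suspension of Herman's diffeomorphism \cite{He}. Take $G=\frac12|p|^2+\langle p,V(x)\rangle$ and $\lambda$ large. Then $u_\lambda=0$ and $V_\lambda=V$.

A stationary solution $v$ is nonnegative, and $\min v=0$ because $v=T_tv\geqslant e^{\lambda t}\min v$. By \eqref{comp} its zero set is forward invariant, so $v=0$ by minimality. By Remark \ref{reA}(iii), there is no horseshoe.

On the other hand, let $a_y$ be the Busemann solution of the integral curve $\gamma_y$ through $y$. It vanishes along $\gamma_y$, so $0\leqslant a_y\leqslant R:=\max_{x,x'}h_{x',0}(x,1)$. By \eqref{quad},
\[
\|a_y(\cdot,t)-a_{y'}(\cdot,t)\|_\infty\geqslant|\gamma_y(t)-\gamma_{y'}(t)|^2.
\]
Hence the entropy on $\mathcal B_R$ is at least that of $V$. By Theorem \ref{thB}, it is infinite.
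\end{remark}

\subsection{Proof of Theorem \ref{thD}}

Under the assumptions of Theorem \ref{thD}, $\ell(x,\dot x)\geqslant-U(x)$, with equality only at $\dot x=0$. Constant curves in \eqref{ul} give $\lambda u_\lambda\geqslant U$, and
\[
\mathcal E_\lambda=\{x\in M:\lambda u_\lambda(x)=U(x)\}.
\]
For $y\in\mathcal E_\lambda$, the constant path $(y,U(y)/\lambda)$ is calibrated by $u_\lambda$. So $(y,0,U(y)/\lambda)$ is an equilibrium of \eqref{ode}, and $DU(y)=0$. In particular $\mathcal E_\lambda$ is finite.

After a change of time, $\lambda u_\lambda(x)=-\inf\int_0^\infty e^{-s}\ell(\gamma,\lambda\dot\gamma)\,ds$. Since $\ell(x,\lambda\dot x)$ is nondecreasing in $\lambda>0$,
\begin{equation}\label{mono}
\lambda u_\lambda\leqslant\mu u_\mu\quad\text{and}\quad\mathcal E_\mu\subset\mathcal E_\lambda,\qquad0<\mu<\lambda.
\end{equation}
We also need a quadratic bound. Let $y$ be a critical point of $U$, and let $v$ be a time-independent subsolution with $\lambda v(y)=U(y)$. Applying \eqref{comp} along a shortest geodesic from $y$ to $x$, run in unit time, we get
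\begin{equation}\label{upper}
v(x)\leqslant v(y)+C\,d(x,y)^2.
\end{equation}

\begin{lemma}\label{finite}
One has $0<\lambda_*<+\infty$.
\end{lemma}

\begin{proof}
A curve which reaches a global maximum of $U$ in unit time and stays there gives $\lambda u_\lambda\geqslant e^{-\lambda}\max U-C\lambda$. Since $U$ has finitely many critical values, $\mathcal E_\lambda$ contains only global maxima when $\lambda$ is small.

Let $y$ be a global minimum of $U$. It is an isolated critical point, so it is not a local maximum. Take a smooth $f\geqslant0$ which vanishes only at $y$ and has a nondegenerate Hessian there. For $\psi=(U+f)/\lambda$ and large $\lambda$,
\[
G(x,D\psi)-\lambda\psi\leqslant C\lambda^{-2}|D(U+f)|^2-f\leqslant0.
\]
Proposition \ref{disc}(2) gives $u_\lambda\leqslant\psi$, so $y\in\mathcal E_\lambda$.
\end{proof}

\begin{lemma}\label{limit}
Let $(\gamma,z)$ be a path on a half-line, calibrated by $u_\lambda$ or by a bounded entire solution. Then $z$ is nondecreasing, and $(\gamma,p,z)(t)\to(y,0,U(y)/\lambda)$ as $|t|\to\infty$, for some $y\in\mathcal E_\lambda$.
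\end{lemma}

\begin{proof}
We have $\lambda z\geqslant\lambda u_\lambda(\gamma)\geqslant U(\gamma)$. So both brackets in
\[
\dot z=\big[\ell(\gamma,\dot\gamma)+U(\gamma)\big]+\big[\lambda z-U(\gamma)\big]
\]
are nonnegative. They are integrable because $z$ is bounded. They are uniformly continuous because the orbit stays in a compact set. Hence both tend to $0$. Thus $\dot\gamma\to0$ and $p\to0$, and all limit points of $\gamma$ lie in the finite set $\mathcal E_\lambda$.
\end{proof}

\begin{lemma}\label{sub}
If $0<\lambda<\lambda_*$, then every bounded entire solution is nondecreasing in $t$, and there are finitely many stationary solutions.
\end{lemma}

\begin{proof}
Let $w$ be a bounded entire solution, and let $(\gamma,z)$ be a $w$-calibrated path on $(-\infty,t_0]$. Its limit point $y\in\mathcal E_\lambda$ is a local maximum of $U$. Put $F(t)=G(\gamma(t),p(t))-U(y)$. By \eqref{ode},
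\[
\dot F=\lambda\big\langle p,\partial_pG(\gamma,p)\big\rangle\geqslant0,\qquad F(-\infty)=0.
\]
For very negative $t$ we have $U(\gamma)\leqslant U(y)$, and $p$ is so small that
\[
\big\langle p,\partial_pG(\gamma,p)\big\rangle\geqslant\tfrac32\big(G(\gamma,p)-U(\gamma)\big)\geqslant\tfrac32F.
\]
Therefore
\begin{equation}\label{decay}
0\leqslant F(t)\leqslant Ce^{3\lambda t/2},\quad t\leqslant t_0.
\end{equation}

Along the orbit, $H=H_0e^{\lambda t}$ for a constant $H_0$. Since $\lambda z\geqslant U(y)$, we have $H\leqslant F$. Letting $t\to-\infty$ in \eqref{decay} gives $H_0\leqslant0$. By Proposition \ref{entire}(4), $\partial_tw\geqslant0$ wherever $w$ is differentiable. This proves the first assertion.

Now let $v,v'$ be stationary solutions which coincide with $u_\lambda$ at exactly the same points of $\mathcal E_\lambda$. Given $x$, take the path above for $w=v$, with $t_0=0$ and $\gamma(0)=x$. Then $v(y)=u_\lambda(y)$, and hence $v'(y)=u_\lambda(y)$. Since $|\dot\gamma|^2\leqslant C\dot F$, estimate \eqref{decay} and the Cauchy-Schwarz inequality on unit intervals give $d(\gamma(t),y)\leqslant Ce^{3\lambda t/4}$. Apply \eqref{comp} to $v'$ and the paths $(\gamma,z+ce^{\lambda t})$. With \eqref{upper} and $z\geqslant v'(y)$, this yields
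\[
v'(x)-v(x)\leqslant e^{-\lambda t}\big(v'(\gamma(t))-z(t)\big)\leqslant Ce^{-\lambda t}d(\gamma(t),y)^2\leqslant Ce^{\lambda t/2}.
\]
Letting $t\to-\infty$ gives $v'\leqslant v$, and by symmetry $v'=v$. So a stationary solution is determined by a subset of the finite set $\mathcal E_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}(1)]
Let $T_t\varphi$ be bounded, and put $m(t)=\int_MT_t\varphi$. Suppose that $m$ does not converge. Choose $c_1<c_2$ strictly between its lower and upper limits, such that $c_2$ is not the integral of a stationary solution. There are $s_n\to+\infty$ and $t_n>s_n$ with
\[
m(s_n)=c_2,\qquad m(t_n)=c_1,\qquad m\leqslant c_2\ \text{ on }[s_n,t_n].
\]
Along a subsequence, $T_{s_n+t}\varphi$ converges to a bounded entire solution $w$ with $\int_Mw(\cdot,0)=c_2$. Since $w$ is nondecreasing, $t_n-s_n\to+\infty$. Then $\int_Mw(\cdot,t)\leqslant c_2$ for all $t\geqslant0$, so $w(\cdot,0)$ is stationary. This contradicts the choice of $c_2$.

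Thus $m$ converges. Every limiting entire solution is nondecreasing and has constant integral, so it is stationary. The $\omega$-limit set of $\varphi$ is therefore finite. Being connected, it is a single point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}(2)]
Let $\lambda>\lambda_*$. Choose $0<\nu<\mu<\lambda$ and a point $y\in\mathcal E_\nu$ which is not a local maximum of $U$. By \eqref{mono}, $y$ belongs to $\mathcal E_\mu$ and $\mathcal E_\lambda$. Subtracting a constant from $G$ only shifts all solutions by a constant, so we assume $U(y)=0$. Take coordinates centered at $y$ with $\frac{\partial^2G}{\partial p^2}(0,0)=I$, and put $Q=D^2U(0)$. Up to terms of third order,
\[
G(x,p)=\tfrac12|p|^2+\tfrac12\langle Qx,x\rangle,\qquad\ell(x,\dot x)=\tfrac12|\dot x|^2-\tfrac12\langle Qx,x\rangle.
\]

\noindent{\bf Step 1: a bound on $Q$.} In the definition of $\mathcal E_\nu$, take $\gamma(s)=\epsilon e^{\nu s/2}\eta(s)$ with $\eta$ smooth and compactly supported in $(0,+\infty)$. Dividing by $\epsilon^2$ and letting $\epsilon\to0$, we obtain
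\[
\int_0^{+\infty}\Big(|\dot\eta|^2+\big\langle(\tfrac{\nu^2}{4}I-Q)\eta,\eta\big\rangle\Big)ds\geqslant0.
\]
Stretching $\eta$ in time makes the first term negligible. Hence
\begin{equation}\label{hardy}
Q\leqslant\tfrac{\nu^2}{4}I.
\end{equation}
We can therefore define
\[
A=\tfrac\mu2I+\big(\tfrac{\mu^2}{4}I-Q\big)^{1/2},\qquad q(x)=\tfrac12\langle Ax,x\rangle.
\]
Then $A>\frac\mu2I$ and $A^2+Q=\mu A$.

\medskip
\noindent{\bf Step 2: $u_\lambda$ lies below $q$.} For small $x$, let $\xi(s)=e^{sA}x$, $s\leqslant0$. By \eqref{comp},
\[
u_\mu(x)\leqslant e^{-\mu t}u_\mu(\xi(t))+\int_t^0e^{-\mu s}\ell(\xi,\dot\xi)\,ds,\quad t<0.
\]
By \eqref{upper} and $A>\frac\mu2I$, the first term has a nonpositive upper limit as $t\to-\infty$. The quadratic part of the integrand equals $\frac{d}{ds}\big(e^{-\mu s}q(\xi(s))\big)$. Thus $u_\mu(x)\leqslant q(x)+C|x|^3$. Fix $\vartheta\in(\mu/\lambda,1)$. By \eqref{mono}, for every small $r>0$,
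\begin{equation}\label{gap}
u_\lambda\leqslant\vartheta q\quad\text{on }B_r=\{|x|\leqslant r\}.
\end{equation}

\noindent{\bf Step 3: a calibrated path leaving $y$.} Let $B$ be a small closed ball around $y$ which contains no other critical point. Take $y_n\to y$ with $U(y_n)>0$, and let $(\gamma_n,z_n)$ be $u_\lambda$-calibrated paths on $[0,+\infty)$ starting at $y_n$. Since $z_n\geqslant z_n(0)>0$, Lemma \ref{limit} shows that $\gamma_n$ converges to a critical point other than $y$. Let $\tau_n$ be the first time at which it meets $\partial B$.

We have $G(\gamma_n,p_n)=\lambda u_\lambda(\gamma_n)$. So the orbits stay in a fixed compact set, and $p_n(0)\to0$. Their initial points tend to the equilibrium $(y,0,0)$, and hence $\tau_n\to+\infty$. A subsequence of $(\gamma_n,z_n)(\tau_n+\cdot)$ converges to a $u_\lambda$-calibrated path $(\gamma,z)$ on $(-\infty,0]$ which stays in $B$ and ends on $\partial B$. By Lemma \ref{limit}, $(\gamma,p,z)\to(y,0,0)$ as $t\to-\infty$. Moreover $\gamma(t)\neq y$ for all $t$. Indeed, $\gamma(t)=y$ would give $z(t)=0$ and $G(y,p(t))=0$, so $p(t)=0$ and the orbit would be constant.

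\medskip
\noindent{\bf Step 4: the subsolution.} Write $\xi=x-\gamma(t)$ and define, near $y$,
\[
\psi(x,t)=z(t)+\langle p(t),\xi\rangle+q(\xi).
\]
A direct computation with \eqref{ode} gives
\begin{align*}
\partial_t\psi+G(x,\partial_x\psi)-\lambda\psi
={}&G(\gamma+\xi,p+A\xi)-G(\gamma,p)\\
&-\langle\partial_xG(\gamma,p),\xi\rangle-\langle\partial_pG(\gamma,p),A\xi\rangle-\lambda q(\xi).
\end{align*}
Since $A^2+Q=\mu A$, the right side is at most $(\mu-\lambda)q(\xi)+Cr|\xi|^2$ when $|x|,|\gamma|,|p|\leqslant r$. Fix $r$ so small that this is nonpositive and \eqref{gap} holds. Put $\epsilon=\frac12(1-\vartheta)\min_{\partial B_r}q$.

As $t\to-\infty$, $\psi(\cdot,t)\to q$ uniformly on $B_r$. By \eqref{gap}, $q\geqslant u_\lambda+2\epsilon$ on $\partial B_r$. After a time translation we may assume, for all $t\leqslant0$, that $|\gamma(t)|,|p(t)|<r$ and that $\psi(\cdot,t)>u_\lambda+\epsilon$ on $\partial B_r$. Define
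\[
\Psi(x,t)=\begin{cases}\min\{\psi(x,t),\,u_\lambda(x)+\epsilon\},&x\in B_r,\\ u_\lambda(x)+\epsilon,&x\notin B_r.\end{cases}
\]
This function is locally Lipschitz on $M\times(-\infty,0]$ and satisfies the subsolution inequality almost everywhere, so it is a subsolution. It calibrates $(\gamma,z)$. Since $\gamma(0)\neq y$, \eqref{gap} gives
\[
\lim_{t\to-\infty}\Psi(\gamma(0),t)=\min\{q(\gamma(0)),\,z(0)+\epsilon\}>z(0).
\]
By Lemma \ref{crit}, equation \eqref{El} is universal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}(3)]
At each critical point of $U=-\sum_i\cos x_i$ which is not a local maximum, the Hessian has the eigenvalue $1$. So \eqref{hardy} gives $\lambda_*\geqslant2$. Let $\psi$ be the periodic extension of $\frac12(|x|^2-n)$ from $[-\pi,\pi]^n$. It is Lipschitz, and in the interior of this cube
\[
G(x,D\psi)-2\psi=\sum_{i=1}^n\big(1-\cos x_i-\tfrac12x_i^2\big)\leqslant0.
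\]
By Proposition \ref{disc}(2), $2u_2(0)\leqslant2\psi(0)=U(0)$. Thus $0\in\mathcal E_2$ and $\lambda_*\leqslant2$.
\end{proof}

\section{Appendix}

Assume (H1)-(H3), and let $L(x,\dot x,u)=\sup_p\{\langle p,\dot x\rangle-H(x,p,u)\}$. The characteristics of \eqref{E} solve the contact Hamiltonian system
\begin{equation}\label{ode}
\dot x=\frac{\partial H}{\partial p},\qquad\dot p=-\frac{\partial H}{\partial x}-\frac{\partial H}{\partial u}\,p,\qquad\dot u=\Big\langle p,\frac{\partial H}{\partial p}\Big\rangle-H.
\end{equation}
Along its orbits, $\frac{d}{dt}H=-\frac{\partial H}{\partial u}H$.

\medskip
\noindent$\bullet$ {\bf Variational principles}. For $t>0$, let $h_{y,c}(x,t)$ be the infimum of $z(t)$ over all paths $(\gamma,z)$ on $[0,t]$ with $\gamma(0)=y$, $z(0)=c$ and $\gamma(t)=x$. This is the forward implicit action function of \cite{WWY}.

\begin{proposition}[\cite{WWY,WWY1,CCJWY}]\label{action}\
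\begin{itemize}
\item[(1)] The infimum is attained. Every minimizing path, with $p=\frac{\partial L}{\partial\dot x}(\gamma,\dot\gamma,z)$, solves \eqref{ode}.
\item[(2)] The function $h_{y,c}(x,t)$ is strictly increasing in $c$, and locally Lipschitz in $(y,c,x,t)$ for $t>0$.
\item[(3)] (Markov property.) $h_{y,c}(x,t+s)=\min_{y'}h_{y',h_{y,c}(y',t)}(x,s)$.
\item[(4)] $T_t\varphi(x)=\min_yh_{y,\varphi(y)}(x,t)$. The operators $T_t$ preserve order, and $\|T_t\varphi-T_t\psi\|_\infty\leqslant e^{\kappa t}\|\varphi-\psi\|_\infty$.
\end{itemize}
\end{proposition}

By (4), solutions are subsolutions in the sense of Section 2. So is every locally Lipschitz function with $\partial_t\psi+H(x,\partial_x\psi,\psi)\leqslant0$ almost everywhere: by convexity it is a viscosity subsolution, and the comparison principle applies. If $\psi$ is a subsolution, $(\gamma,z)$ is a path and $s<t$, then (2) gives
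\begin{equation}\label{comp}
\psi(\gamma(s),s)\leqslant z(s)\quad\Longrightarrow\quad\psi(\gamma(t),t)\leqslant z(t),
\end{equation}
and the same implication holds with strict inequalities. For a path calibrated by $\psi$,
\[
z(t)=\psi(\gamma(t),t)\leqslant h_{\gamma(s),z(s)}(\gamma(t),t-s)\leqslant z(t).
\]
So calibrated paths are minimizing and solve \eqref{ode}.

\medskip
\noindent$\bullet$ {\bf Entire solutions}. The following facts are standard consequences of Proposition \ref{action}.

\begin{proposition}\label{entire}\
\begin{itemize}
\item[(1)] The set $\mathcal W_R$ is equi-Lipschitz, and compact for locally uniform convergence. If $w_n$ are solutions on $M\times[-t_n,+\infty)$ with $|w_n|\leqslant R$ and $t_n\to+\infty$, a subsequence converges locally uniformly to an element of $\mathcal W_R$.
\item[(2)] The infimum of a nonempty family of solutions on an open time interval is a solution, provided that the family is uniformly bounded below.
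\item[(3)] Given an entire solution $w$ and a point $(x,t)$, there is a $w$-calibrated path on $(-\infty,t]$ with $\gamma(t)=x$. It is also calibrated by every subsolution $\psi\leqslant w$ with $\psi(x,t)=w(x,t)$.
\item[(4)] If $w$ is differentiable at $(x,t)$, the path in (3) satisfies $\partial_tw(x,t)=-H(\gamma(t),p(t),z(t))$.
\item[(5)] The orbit of a path calibrated by a bounded Lipschitz subsolution stays in a compact set.
\end{itemize}
\end{proposition}

\begin{proof}
Solutions are characterized by the identity
\[
w(x,t)=\inf_yh_{y,w(y,s)}(x,t-s),\quad s<t.
\]
Taking $1\leqslant t-s\leqslant2$ gives a Lipschitz bound, and (1) follows from the Arzel\`a-Ascoli theorem. The identity passes to infima because $h_{y,c}$ is continuous and increasing in $c$. It then shows that the infimum is locally Lipschitz. This gives (2).

For (3), choose $y$ with $w(x,t)=h_{y,w(y,t-1)}(x,1)$, and a minimizing path on $[t-1,t]$. By \eqref{comp}, $w(\gamma(s),s)\leqslant z(s)$. A strict inequality would persist up to time $t$, so the path is calibrated. Repeat this on $[t-2,t-1]$, and so on. The same argument with strict inequalities applies to $\psi$.

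In (4) we have $\partial_tw+H(x,\partial_xw,w)=0$ and $\partial_tw+\langle\partial_xw,\dot\gamma\rangle=L(\gamma,\dot\gamma,z)$ at $(x,t)$. The equality case of Fenchel's inequality gives $\partial_xw(x,t)=p(t)$. Finally, (5) follows from $L(\gamma,\dot\gamma,z)=\dot z\leqslant C(1+|\dot\gamma|)$ and superlinearity.
\end{proof}

\noindent$\bullet$ {\bf Discounted equations}. Let $H=G-\lambda u$ with $\lambda>0$, and let $u_\lambda$ be given by \eqref{ul}.

\begin{proposition}\label{disc}\
\begin{itemize}
\item[(1)] The function $u_\lambda$ is Lipschitz and semiconvex, and $G(x,Du_\lambda)=\lambda u_\lambda$ almost everywhere. Every point is the initial point of a $u_\lambda$-calibrated path on $[0,+\infty)$. Along every such path, $G(\gamma,p)=\lambda z$.
\item[(2)] Every subsolution $\psi$ on $M\times[t_0,+\infty)$ which is bounded below satisfies $\psi\geqslant u_\lambda$.
\end{itemize}
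\end{proposition}

\begin{proof}
The function $-u_\lambda$ is the viscosity solution of $\lambda u+G(x,-Du)=0$. Its regularity and the existence of optimal curves are classical; see \cite{CS,DFIZ}. Along a calibrated path on $[0,+\infty)$, the quantity $H=H_0e^{\lambda t}$ is bounded, so it vanishes.

For (2), suppose that $\psi(x,t)<u_\lambda(x)$. Let $(\gamma,z)$ be a $u_\lambda$-calibrated path which starts from $x$ at time $t$. By \eqref{comp}, for some $c>0$ we have $\psi(\gamma(s),s)\leqslant z(s)-ce^{\lambda s}$ for all $s\geqslant t$. So $\psi$ is not bounded below.
\end{proof}

\noindent$\bullet$ {\bf Entropy and independence}. The upper density of $J\subset\Z$ is $\limsup_{n\to\infty}\#(J\cap[-n,n])/(2n+1)$.

\begin{proposition}[\cite{KL}, see also \cite{HY}]\label{KL}
Let $S$ be a homeomorphism of a compact metric space with positive topological entropy. Then there are points $y_0\neq y_1$ with the following property. For all neighborhoods $U_0$ of $y_0$ and $U_1$ of $y_1$, there is a set $J\subset\Z$ of positive upper density such that
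\[
\bigcap_{j\in F}S^{-j}U_{\zeta(j)}\neq\emptyset
\]
for every nonempty finite $F\subset J$ and every $\zeta:F\to\{0,1\}$.
\end{proposition}

\end{document}
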